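# The integrability conditions of multidimensional Riccati and Toda systems: an exact finiteness criterion and a Liouville theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferreira, Gomes, Razumov, Saveliev and Zimerman reduced a class of multidimensional Riccati equations to nonlinear integrability conditions. For block sizes $(p,q)$ and $d$ variables, they solved these conditions when $(p,q)=(d,1)$ and left the general case open. For every $(p,q,d)$ and generic constant coefficients, we decide whether the solutions contain arbitrary functions or only finitely many constants. For $2\le p\le q$ and $d\ge 2\lceil q/p\rceil+4$, we prove that all solutions are fractional-linear. This gives closed formulas for the general solutions of the Riccati and Toda systems. The factor 2 and the constant 4 in this bound cannot be lowered.

## 1. Introduction

### The problem

Throughout, $d\ge2$, and maps are smooth complex-valued germs at $0\in\mathbb R^d$. "Generic" means lying in a nonempty Zariski-open set.

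Let $\mathfrak g=\bigoplus\mathfrak g_k$ be a finite-dimensional $\mathbb Z$-graded complex Lie algebra, and let $G_0$ be the group corresponding to $\mathfrak g_0$. Let $c=\sum c_i\,\mathrm dx^i$, with commuting constants $c_i\in\mathfrak g_{-1}$. The integration schemes of [1, 2] require as input a $G_0$-valued solution $\gamma$ of
$$\partial_i(\gamma c_j\gamma^{-1})=\partial_j(\gamma c_i\gamma^{-1}).$$
Equivalently,
$$\mathrm dF=\gamma c\gamma^{-1},\qquad F(0)=0, \tag{1}$$
for a $\mathfrak g_{-1}$-valued map $F$. This map determines $\gamma$ up to right multiplication by an arbitrary map into the stabiliser of $c$. We therefore call $F$ the *solution*. The system has *finite type* if, for some $k$, every solution is determined by its $k$-jet at $0$.

The main case in [1] is the two-block gradation of $\mathfrak{gl}_{p+q}$. Here $c$ is given by a tuple $X=(X_1,\dots,X_d)$ of $q\times p$ matrices. Put $X(x)=\sum x^iX_i$ and $\omega=\sum X_i\,\mathrm dx^i$. With $\gamma=\operatorname{diag}(a,b)$, equation (1) becomes
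$$\mathrm dF=b\,\omega\,a^{-1},\qquad a(x)\in GL_p,\quad b(x)\in GL_q. \tag{2}$$
This is equation (7.7) of [1]. The associated Riccati systems, for a $p\times q$ matrix $U$, are
$$\mathrm dU=\Gamma-AU+UB-U\omega U,\qquad 
\lambda=\begin{pmatrix}A&\Gamma\\ \omega&B\end{pmatrix},\qquad \mathrm d\lambda+\lambda\wedge\lambda=0. \tag{3}$$

### Previous results

Razumov and Saveliev [2] reduced the multidimensional Toda system to two copies of (1), and [1] extended this reduction to Riccati systems. Of (2), the authors of [1] write: "In the general case the solution to these equations is not known." Following [2], they solve it for $(p,q)=(d,1)$. For diagonal matrix units $X_i$, orthogonal reductions of (2) give known integrable systems of differential geometry [3]; see also [4].

If $p,q\ge2$, $d=pq$, and the $X_i$ form a basis of all matrices, then every solution of (2) is fractional-linear. This is the classical Liouville theorem for Grassmannian structures [5]. Lie algebra cohomology has also been used to prove rigidity of homogeneous submanifolds [6, 7, 8]. Those arguments rely on Kostant's theorem, which does not apply to a generic tuple. The linear problem in Section 5 is closely related to the "trivial negative tangents" condition of Jelisiejew and Šivic [9], whose classification of components of commuting varieties covers $p+q\le7$.

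### Results

For a subspace $H\subset\mathbb C^d$, let $\mathfrak z(H)$ be the centraliser of $c(H)$ in $\mathfrak g_0$.

**Theorem 1.** For any gradation and any $c$, system (1) has finite type if and only if $\mathfrak z(H)=\mathfrak z(\mathbb C^d)$ for every complex hyperplane $H$. In that case all solutions are analytic. Otherwise there is a family of solutions containing an arbitrary holomorphic function of one variable.

Put $\chi_n(p,q)=p^2+q^2-npq$.

**Theorem 2.** Let $p,q\ge1$, and let $X$ be generic.

**(a)** If $\chi_d(p,q)>0$, every $F$ with $F(0)=0$ and generic first derivative at $0$ solves (2). The matrices $a,b$ can be chosen locally as rational functions of the first derivatives of $F$.

**(b)** If $\chi_{d-1}(p,q)>0$, the analytic solutions with $DF(0)$ near $X$ are parametrised by $s$ analytic functions of $d$ variables and $pq$ analytic functions of $d-1$ variables. Here $s=\chi_{d-1}(p,q)-\dim\mathfrak z(\mathbb C^d)$.

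**(c)** Define integers $r_j$, $j\in\mathbb Z$, by
$$r_0=q,\qquad r_1=p,\qquad r_{j-1}+r_{j+1}=(d-1)r_j.$$
Then (2) has finite type **if and only if**
$$d\ge4\quad\text{and}\quad r_j\ge d-1\ \text{ for all }j\notin\{0,1\}. \tag{4}$$

For example, when $d=4$, the pair $(8,20)$ gives finite type, while $(4,10)$ and $(7,18)$ do not.

Transposition interchanges $p$ and $q$, so the order $p\le q$ in the next theorem is no restriction.

**Theorem 3.** Let $2\le p\le q$ and $d\ge2\lceil q/p\rceil+4$, and let $X$ be generic.

**(a)** The solutions of (2) are exactly
$$
\begin{gathered}
a=e^{\phi}a_0\,(I+mX(x)),\qquad b=e^{\phi}b_0\,(I+X(x)m)^{-1},\\
F=b_0\,X(x)\,(I+mX(x))^{-1}a_0^{-1}.
\end{gathered} \tag{5}
$$
Here $a_0,b_0$ are constant invertible matrices, $m$ is a constant $p\times q$ matrix, and $\phi$ is a scalar function.

**(b)** Every system (3) is solvable by linear algebra alone. There are a unique scalar 1-form $\tau$ and a unique matrix function $K$ with $A=\tau I-K\omega$, and the general solution is
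$$U=K+(I+mX(x))^{-1}m.$$

The bound is sharp in the following sense. For generic $X$, statement (a) is false whenever $d<2q/p+1$. It is also false for $(p,q,d)=(3,3,5)$.

Thus six variables force the Liouville property for square matrices of every size $p\ge 2$, whereas the classical theorem uses $p^2$ variables. Section 6 gives the general Toda solution and an extension to variable coefficients.

To my knowledge, Theorem 2(c) and Theorem 3 are new; they are the main results. The sufficiency in Theorem 1 is the classical finite-type criterion [10]. Parts (a) and (b) of Theorem 2 follow quickly from Kac's results on quivers, and (a) contains the example of [1]. For each $(p,q)$, Theorem 3 leaves the Liouville property undecided for at most four values of $d$.

## 2. Proof of Theorem 1

Put $T=\mathbb C^d$, $V=\mathfrak g_{-1}$ and $\mathcal A=[\mathfrak g_0,c]\subset T^*\otimes V$. For $0\ne\xi\in T^*$, an element $e$ lies in $\mathfrak z(\ker\xi)\setminus\mathfrak z(T)$ exactly when $[e,c]=\xi\otimes v$ with $v\ne0$.

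Suppose such an $e$ exists. For a holomorphic germ $f$ with $f(0)=0$, put $\gamma=\exp(f(\xi(x))e)$. Then
$$\gamma c\gamma^{-1}=c+\xi\otimes\sum_{k\ge1}\frac{f(\xi(x))^k}{k!}(\operatorname{ad}e)^{k-1}v.$$
This form is closed, and distinct germs $f$ give distinct solutions. The choice $f(t)=t^k$ gives a solution with the same $k$-jet as $f=0$. So (1) is not of finite type.

Suppose no such $e$ exists. The graded module $(\operatorname{Sym}T\otimes V^*)/(\mathcal A^\perp)$ has fibre at $\xi$ dual to $\{v:\xi\otimes v\in\mathcal A\}$. It is therefore supported at the origin and vanishes in large degrees. Dually, for some $k\ge1$, no nonzero homogeneous $V$-valued polynomial of degree $k+1$ has all its $k$-th partial derivatives in $\mathcal A$.

By a constant transformation, assume $DF(0)=c$ and $\gamma(0)=1$. The local orbit of $c$ is a complex submanifold $\{\Phi=0\}$ with $\ker \mathrm d\Phi_c=\mathcal A$. Differentiating $\Phi(DF)=0$ a total of $k$ times gives
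$$L(DF)\,D^{k+1}F=R(DF,\dots,D^kF),$$
with $L$ and $R$ holomorphic. The linear map $L(c)$ is injective by the choice of $k$. Hence $D^{k+1}F$ is a holomorphic function of the lower derivatives. Along the rays $t\mapsto tx$, the $k$-jet of $F$ thus satisfies an ordinary differential equation that is holomorphic in the unknowns and in $x$. So $F$ is analytic and is determined by its $k$-jet at $0$. ∎

## 3. Kronecker representations and Theorem 2(a), (b)

An $n$-tuple $M$ of linear maps $P_M\to Q_M$ is a representation of the $n$-Kronecker quiver, of dimension vector $(\dim P_M,\dim Q_M)$. The spaces $\operatorname{Hom}(M,N)$ and $\operatorname{Ext}(M,N)$ are the kernel and cokernel of
$$
\begin{aligned}
\operatorname{Hom}(P_M,P_N)\oplus\operatorname{Hom}(Q_M,Q_N)&\to\operatorname{Hom}(P_M,Q_N)^n,\\
(f,g)&\mapsto(gM_i-N_if)_i.
\end{aligned} \tag{6}
$$
If $M,N$ have dimension vectors $\beta,\delta$, then $\dim\operatorname{Hom}(M,N)-\dim\operatorname{Ext}(M,N)$ equals
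$$\langle\beta,\delta\rangle=\beta_1\delta_1+\beta_2\delta_2-n\beta_1\delta_2.$$
A *brick* is a representation with $\operatorname{End}M=\mathbb C$. Choosing a basis of $H\subset \mathbb C^d$ defines a restriction $X|_H$, and $\mathfrak z(H)=\operatorname{End}(X|_H)$.

We use the following standard facts; see [11], [12, Theorem 4.1] and [13, Chapter VIII].

* **(K1)** If $\chi_n(\beta)>0$, there is a dense open orbit of representations of dimension $\beta$. If $\chi_n(\beta)<0$, the generic representation is a brick.
* **(K2)** Let $n\ge3$, $u_0=0$, $u_1=1$ and $u_{k-1}+u_{k+1}=nu_k$. The preprojective indecomposables $E_k$, $k\ge0$, have dimensions $\varepsilon_k=(u_k,u_{k+1})$, with $\chi_n(\varepsilon_k)=1$. If $\chi_n(\beta)>0$, the generic representation of dimension $\beta$ is a direct sum of such $E_k$ or of their transposes.
* **(K3)** If $M$ is indecomposable and $\chi_n(\dim M)<0$, then $\operatorname{Hom}(M,E_k)=0=\operatorname{Ext}(E_k,M)$.

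**Proof of Theorem 2(a).** The orbit map has local holomorphic sections, so (2) says precisely that $DF$ takes values in the orbit $\mathcal O$ of $X$. By (K1), $\mathcal O$ is dense and open. The pair $(a,b)$ is any invertible solution of the linear equations $(\partial_iF)a=bX_i$. These have constant rank on $\mathcal O$, so Cramer's rule gives local rational choices. ∎

**Proof of Theorem 2(b).** By (K1), the orbit $\mathcal O'$ of $(X_1,\dots,X_{d-1})$ is open. The equivariant projection $\mathcal O\to\mathcal O'$ is a submersion. Its fibres have dimension
$$p^2+q^2-\dim\operatorname{End}X-(d-1)pq=s.$$
Near $X$, the orbit $\mathcal O$ therefore has a holomorphic parametrisation $(Y,u)\mapsto(Y,\Psi(Y,u))$, with $u\in\mathbb C^s$. Equation (2) becomes
$$\partial_dF=\Psi(\partial_1F,\dots,\partial_{d-1}F,u(x)).$$
By the Cauchy–Kovalevskaya theorem, its analytic solutions correspond bijectively to the analytic data $(u,F|_{x^d=0})$. The only restrictions on these data are $F(0)=0$ and the requirement that the values at the origin lie in the chart. ∎

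## 4. Proof of Theorem 2(c)

Put $n=d-1$, $\chi=\chi_n$ and $\alpha=(p,q)$.

If $\chi(\alpha)>0$, part (b) shows that (2) is not of finite type. For $d\le3$, this leaves only $d=3$, $p=q$. In that case generic $X$ is a brick, but it has a decomposable hyperplane restriction. For $p\ge2$, diagonalise $X_1^{-1}X_2$; for $p=1$, take $H=\ker X$. So Theorem 1 excludes finite type. From now on $n\ge3$.

### 4.1. The sequence $r_j$

Every $\beta\in\mathbb Z^2$ defines a sequence as in the theorem. Write it as $r_j=\ell_+\rho^j+\ell_-\rho^{-j}$, where $\rho+\rho^{-1}=n$ and $\ell_\pm$ are linear in $\beta$. For all $j$,
$$\chi(\beta)=r_j^2+r_{j+1}^2-nr_jr_{j+1}=r_j^2-r_{j-1}r_{j+1}=-(n^2-4)\ell_+\ell_-.$$
Since $\rho$ is irrational, $\chi(\beta)\ne0$ for $\beta\ne0$. For a nonzero dimension vector, the following are equivalent: $\chi(\beta)<0$; both $\ell_\pm$ are positive; all $r_j$ are positive.

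In this case let $\mu=\min_jr_j$. The two neighbours of a minimal term are at least $\mu$ and have sum $n\mu$. Hence
$$-\chi(\beta)\ge(n-2)\mu^2. \tag{7}$$
If $\beta,\delta$ are dimension vectors with $\chi(\beta),\chi(\delta)<0$, polarisation and the arithmetic–geometric mean inequality give
$$-\langle\beta,\delta\rangle-\langle\delta,\beta\rangle\ge2\sqrt{\chi(\beta)\chi(\delta)}. \tag{8}$$
Below, $r_j$ denotes the sequence of $\alpha$. Since $r_j=u_jp-u_{j-1}q$,
$$-\langle\alpha-\varepsilon_k,\varepsilon_k\rangle=r_{k+2}+1. \tag{9}$$

If $\chi(\alpha)>0$, both (4) and finite type fail. We may therefore assume $\chi(\alpha)<0$. Then generic $X$ is a brick. By Theorem 1, we must show that (4) holds exactly when every hyperplane restriction of a generic $X$ is a brick.

### 4.2. The locus of non-bricks

Let $\alpha=\beta+\delta$, with $\beta,\delta$ nonzero dimension vectors. In the space of $n$-tuples of dimension $\alpha$, let $\mathcal D_\beta$ be the closure of the set of tuples isomorphic to $M'\oplus M''$ with $\dim M'=\beta$.

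**Lemma 4.** The non-bricks form the union of the sets $\mathcal D_\beta$. Moreover,
$$\operatorname{codim}\mathcal D_\beta\ge\max(0,-\langle\beta,\delta\rangle)+\max(0,-\langle\delta,\beta\rangle).$$

*Proof.* By semicontinuity, $\mathcal D_\beta$ consists of non-bricks.

Conversely, an indecomposable non-brick $M$ has an endomorphism $e=(e_P,e_Q)\ne0$ with $e^2=0$. Let $\beta$ be its pair of ranks. In both components, replace each Jordan block $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ by $\left(\begin{smallmatrix}t&1\\0&0\end{smallmatrix}\right)$, obtaining $e(t)$. The space $\{Y:e_Q(t)Y=Ye_P(t)\}$ has dimension $\beta_1\beta_2+\delta_1\delta_2$ for every $t$, including $t=0$. These spaces thus form a vector bundle, and $M$ is a limit of tuples commuting with the idempotents $e(t)/t$. So $M\in\mathcal D_\beta$.

By (6), the differential of $(g,M',M'')\mapsto g\cdot(M'\oplus M'')$ has cokernel $\operatorname{Ext}(M',M'')\oplus\operatorname{Ext}(M'',M')$. Generic smoothness gives the bound. ∎

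### 4.3. Sufficiency of (4)

Assume (4) and, after transposing, $p\le q$. We show that a generic $X$ has no hyperplane restriction in any $\mathcal D_\beta$. Hyperplanes form a $\mathbb P^n$, and restriction to a fixed hyperplane is a surjective linear map. So it is enough to show $\operatorname{codim}\mathcal D_\beta>n$.

Suppose $\chi(\beta)>0$. By (K2), $\mathcal D_\beta\subset\mathcal D_\varepsilon$, where $\varepsilon$ is some $\varepsilon_k$ or its transpose. By Lemma 4 and (9), the codimension is at least $r_{k+2}+1$ or $r_{-1-k}+1$, respectively. Both exceed $n$. The case $\chi(\delta)>0$ is the same.

Now suppose $y=-\chi(\beta)$ and $z=-\chi(\delta)$ are positive. Put $w=-\langle\beta,\delta\rangle-\langle\delta,\beta\rangle$. We are done if $w>n$. Otherwise, (7) and (8) give
$$n\ge w\ge2\sqrt{yz}\ge2(n-2).$$
If $n=4$, then $y=z=2$ and $-\chi(\alpha)=y+z+w=8$. If $n=3$, then $yz\le2$ and $-\chi(\alpha)\le6$. In both cases (7) gives $\min r_j\le2<n$, so (4) forces $p\le2$. Since $r_2=np-q\ge n$, we get $p=2$ and $q\le n$. Also $\beta_1=\delta_1=1$. We treat these remaining cases directly.

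* Let $q\ge3$. Every $M\in\mathcal D_\beta$ has a vector $v\ne0$ with $\dim\operatorname{span}(M_iv)\le q/2<q-1$. For generic $X$, the vectors $X_iv$ span $\mathbb C^q$ for all $v\ne0$, because failure has codimension $d-q+1\ge2$ for each $[v]\in\mathbb P^1$. Passing to a hyperplane lowers the dimension of this span by at most one.
* Let $q=2$. The matrices of any $M\in\mathcal D_\beta$ span a space of dimension at most 2. For generic $X$, those of $X|_H$ span a space of dimension at least 3.

In both cases $X|_H\notin\mathcal D_\beta$ for every $H$.

### 4.4. Necessity of (4)

Suppose (4) fails. After transposing if necessary, choose the smallest $j\ge2$ with $r_j<n$. We show that a generic $X$ has a decomposable hyperplane restriction.

**The case $j=2$.** The rows of $\omega$ span a $q$-dimensional subspace of $(\mathbb C^d\otimes\mathbb C^p)^*$. The cone of tensors of rank at most one has dimension $n+p$. The inequality $r_2<n$ says that $q+n+p>dp$, so the subspace contains a nonzero tensor $\xi\otimes v$. For $H=\ker\xi$, the images of the matrices of $X|_H$ do not span $\mathbb C^q$. Thus $X|_H$ is decomposable.

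**The case $j\ge3$.** Put $E=E_{j-2}$ and $\delta=\alpha-\varepsilon_{j-2}=(p',q')$. The sequence of $\delta$ is $r_i'=r_i-u_{j-1-i}$, so
$$r'_{j-1}=r_{j-1}\ge n\ge r_j+1=r_j'.$$
Furthermore, $\chi(\delta)=\chi(\alpha)+2r_j+1-nr_{j-1}<0$. Hence all $r_i'$ are positive. Applying the identity
$$r'_{i-1}-r'_i=r'_i-r'_{i+1}+(n-2)r'_i$$
for $i=j-1,\dots,2$ gives $p'-r_2'\ge n$.

Let $M$ be generic of dimension $\delta$. It is a brick. The kernel of $M:\mathbb C^n\otimes P_M\to Q_M$ is a generic subspace of dimension $r_2'$. Tensors of rank less than $n$ have codimension $p'-n+1>r_2'$. Therefore
$$\text{every nonzero tensor in this kernel has rank }n. \tag{10}$$
(This is the relative projectivity condition studied in [14].)

By (K3) and (9), $\operatorname{Ext}(E,M)=0$, and $N=\operatorname{Ext}(M,E)$ has dimension $r_j+1\le n$. By (6), a functional on $N$ is represented, through the trace pairing, by maps $\varphi_i:Q_E\to P_M$ satisfying $\sum M_i\varphi_i=0$. If the functional is nonzero, then $\varphi_1,\dots,\varphi_n$ are linearly independent. To see this, apply (10) to a nonzero tensor $\sum e_i\otimes\varphi_iv$.

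So for each point of $\mathbb P(N^*)$, the equations $\operatorname{tr}(\varphi_iY)=0$ impose $n$ independent conditions on $Y\in\operatorname{Hom}(P_M,Q_E)$. Since $\dim\mathbb P(N^*)<n$, some $Y_0$ satisfies these equations for no point of $\mathbb P(N^*)$. Equivalently, the classes of $(\eta_iY_0)_i$, for $\eta\in\mathbb C^n$, span $N$.

Now consider the map $(g,M',M'',Y,\eta)\mapsto X$ given by
$$X_i=\bigl(g\cdot(M'\oplus M'')\bigr)_i+\eta_iY\quad(i\le n),\qquad X_d=Y,$$
where $Y$ ranges over all $q\times p$ matrices. It is a submersion at $(1,M,E,Y_0,0)$. Indeed, varying $g,M',M''$ covers the first $n$ components modulo $N$, varying $\eta$ covers $N$, and varying $Y$ covers the last component. The map is therefore dominant. Every $X$ in its image is decomposable on the hyperplane spanned by the vectors $e_i-\eta_ie_d$. This proves Theorem 2(c). ∎

## 5. A linear vanishing theorem

All forms in this section have constant coefficients. We say that $\omega$ has **property (R)** if the following two conditions hold. Here $\tau$ is a scalar 1-form and $m$ is a $p\times q$ matrix.

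* **(R1)** If $\tau I+m\omega=0$, then $\tau=0$ and $m=0$.
* **(R2)** Every pair of matrix 1-forms with $B\wedge\omega+\omega\wedge A=0$ is *trivial*, meaning that $A=\tau I+m\omega$ and $B=\tau I-\omega m$.

Property (R) is Zariski-open. Indeed, (R1) is open, and under (R1), condition (R2) says that a kernel has its least possible dimension $d+pq$. Taking $A=0$ and arguing row by row, we see that (R) implies
$$\nu\wedge\omega=0\ \Longrightarrow\ \nu=0 \tag{11}$$
for every matrix 1-form $\nu$ with $q$ columns.

**Proposition 5.** If $2\le p\le q$ and $d\ge2\lceil q/p\rceil+4$, then a generic $\omega$ has property (R).

We construct an explicit example. Index the basis of $\mathbb C^p$ by $\mathbb Z/p$, and let $w_k\in\{1,\dots,p\}$ represent $k$. Put $We_k=w_ke_k$ and $Se_k=e_{k+1}$, and let $J$ be the all-ones matrix. A matrix commuting with $W$ and $S$ is scalar. For six independent 1-forms $s_0,s_1,s_2,z_1,z_2,z_3$, set
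$$
\begin{gathered}
\Delta=s_0I+s_1W+s_2W^2=\operatorname{diag}(\xi_k),\\
Z=z_1S+z_2SW+z_3J,\qquad Y=\Delta+Z.
\end{gathered}
$$
By the Vandermonde determinant, any set of at most three distinct $\xi_k$ is linearly independent.

**Lemma 6.** In these six variables, $Y$ satisfies (R2).

*Proof.* Split $A=A'+A''$ and $B=B'+B''$ into their $s$-parts and $z$-parts. The equation becomes
$$B'\wedge\Delta+\Delta\wedge A'=0, \tag{12}$$
$$B'\wedge Z+Z\wedge A'+B''\wedge\Delta+\Delta\wedge A''=0, \tag{13}$$
$$B''\wedge Z+Z\wedge A''=0. \tag{14}$$

*Step 1.* The $(k,l)$ entry of (12) is $\xi_k\wedge A'_{kl}=\xi_l\wedge B'_{kl}$. For $k\ne l$, Cartan's lemma gives
$$A'_{kl}=\alpha_{kl}\xi_k+m_{kl}\xi_l,\qquad B'_{kl}=\beta_{kl}\xi_l-m_{kl}\xi_k.$$
For $k=l$, we get $A'_{kk}-B'_{kk}=2m_{kk}\xi_k$. After subtracting the trivial pair $(mY,-Ym)$, we have
$$A'=\Delta\alpha+T,\qquad B'=\beta\Delta+T,$$
where the matrices $\alpha,\beta$ have zero diagonal and $T=\operatorname{diag}(\tau_k)$.

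*Step 2.* Let $Z_j$ be the coefficient of $z_j$ in $Z$. By (13),
$$\bigl(\beta\Delta Z_j-Z_j\Delta\alpha+[T,Z_j]\bigr)_{kl}\in\operatorname{span}(\xi_k,\xi_l). \tag{15}$$
For $k\ne l+1$ and $j=1,2$, these entries are
$$\beta_{k,l+1}\xi_{l+1}-\alpha_{k-1,l}\xi_{k-1},\qquad 
w_l\beta_{k,l+1}\xi_{l+1}-w_{k-1}\alpha_{k-1,l}\xi_{k-1}.$$
Since $w_l\ne w_{k-1}$, each of the two terms lies in $\operatorname{span}(\xi_k,\xi_l)$. Neither $l+1$ nor $k-1$ belongs to $\{k,l\}$, so both terms vanish. Hence $\alpha=\beta=0$.

For $j=3$, (15) now says that the affine lines $\tau_k+\mathbb C\xi_k$ meet pairwise. Three pairwise intersecting lines with independent directions are concurrent. So all these lines pass through one point $\tau$, and $T=\tau I+\frac12t\Delta$ for a constant diagonal matrix $t$. Subtracting the trivial pair with parameters $(\tau,t/2)$ leaves $A'=0$ and $B'=t\Delta$.

*Step 3.* Equation (13) now reads $B''\wedge\Delta+\Delta\wedge(A''+tZ)=0$. Entry by entry, this gives $B''=\sigma$ and $A''=\sigma-tZ$, with $\sigma=\operatorname{diag}(\sigma_k)$. Then (14) becomes
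$$\sigma\wedge Z+Z\wedge\sigma=Z\wedge tZ.$$
Take the coefficient of $z_1\wedge z_2$ in entry $(k+2,k)$. It is $0$ on the left and $t_{k+1}(w_k-w_{k+1})$ on the right. So $t=0$, and $(\sigma_k-\sigma_l)\wedge Z_{kl}=0$ for all $k,l$. The forms $Z_{k+1,k}$ and $Z_{k,k+1}$ are independent, also when $p=2$. Hence all $\sigma_k$ are equal, and the remaining pair is trivial. ∎

Now put $h=\lceil q/p\rceil-1$, and introduce further independent 1-forms $f_k,g_k$ for $1\le k\le h$. Define
$$L_k=SW^k,\qquad \theta_k=f_kI+g_kL_k+z_3W.$$
The commutators $[W,L_k]$ and $[L_l,L_k]$, for $l\ne k$, are invertible. Indeed, they send $e_i$ to
$$w_i^k(w_{i+1}-w_i)e_{i+1}\quad\text{and}\quad(w_{i+1}^lw_i^k-w_{i+1}^kw_i^l)e_{i+2}.$$
Let $\Theta$ be the block column with blocks $Y,\theta_1,\dots,\theta_h$. It uses $d_0=2\lceil q/p\rceil+4$ variables. We write $A[e]$ for the coefficient of a basis form $e$ in $A$.

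**Lemma 7.** Let $A,B_0,\dots,B_h$ be $p\times p$ matrix 1-forms, and put $\mathcal B=(B_0,\dots,B_h)$. If $\mathcal B\wedge\Theta+Y\wedge A=0$, then
$$A=\tau I+m\Theta,\qquad \mathcal B=\tau(I,0,\dots,0)-Ym \tag{16}$$
for some $\tau$ and some block row $m=(m_0,\dots,m_h)$.

*Proof.* The pairs (16) solve the equation, so we may subtract them.

*Step 1.* Fix $k\ge1$. Let $e\in\{s_0,s_1,s_2,z_1,z_2\}$, so that $M=Y[e]$ runs through $I,W,W^2,S,SW$. The coefficients of $e\wedge f_k$ and $e\wedge g_k$ give
$$
\begin{aligned}
B_k[e]&=B_0[f_k]M-MA[f_k],\\
B_k[e]L_k&=B_0[g_k]M-MA[g_k].
\end{aligned} \tag{17}
$$
Put $C=B_0[f_k]$ and $N=A[g_k]-A[f_k]L_k$. Eliminating $B_k[e]$ gives $CML_k+MN=B_0[g_k]M$. Taking $M=I$, we find $B_0[g_k]=CL_k+N$. Therefore the map
$$\kappa(M)=C[M,L_k]+[M,N]$$
vanishes at $W,W^2,S,SW$. It satisfies the identity
$$\kappa(MW)=\kappa(M)W+M\kappa(W)+[C,M][W,L_k].$$
Taking $M=W$ and $M=S$ shows that $C$ commutes with both, so $C=c_1I$ for a scalar $c_1$. Then $c_1L_k+N$ also commutes with both, so $B_0[g_k]=c_2I$.

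Subtract the pair (16) with $\tau=c_1f_k+c_2g_k$, with $m_k=A[f_k]-c_1I$, and with all other blocks of $m$ zero. This removes the $f_k$- and $g_k$-components of $A$ and $B_0$. Do this for every $k$. By (17), we then also have $B_k[e]=0$ for the five forms $e$ above.

*Step 2.* Set all $f_k,g_k$ equal to zero. This leaves $A$ and $B_0$ unchanged, while $B_k$ and $\theta_k$ both become multiples of $z_3$. Hence $B_0\wedge Y+Y\wedge A=0$. By Lemma 6, a further subtraction gives $A=B_0=0$.

*Step 3.* It remains to solve $\sum_{k\ge1}B_k\wedge\theta_k=0$. Put $C_{kl}=B_k[f_l]$. The coefficients of $f_l\wedge f_k$, $g_l\wedge f_k$ and $g_l\wedge g_k$ give, in turn,
$$C_{kl}=C_{lk},\qquad B_k[g_l]=C_{kl}L_l,\qquad C_{kl}[L_l,L_k]=0.$$
So $C_{kl}=0$ for $k\ne l$. The coefficients of $z_3\wedge f_k$ and $z_3\wedge g_k$ then give
$$B_k[z_3]=C_{kk}W,\qquad C_{kk}[W,L_k]=0.$$
Hence every $B_k$ vanishes. ∎

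**Proof of Proposition 5.** First, $\Theta$ satisfies (R1). If $\tau I+m\Theta=0$, then $m_k$ and $m_kL_k$ are both scalar for $k\ge1$, so $m_k=0$. Next, $m_0$ and $m_0W$ are both scalar, so $m_0=0$ and $\tau=0$. Lemma 7 with $A=0$ now shows that $\Theta$ satisfies (11).

Let $\omega$ consist of the first $q$ rows of $\Theta$. It inherits (R1) and (11). Suppose $B\wedge\omega+\omega\wedge A=0$. Take the first $p$ rows of $B$ and append zero columns to obtain $\mathcal B$. Lemma 7 gives (16). The columns of $Ym$ beyond the $q$-th vanish, and $Y[s_0]=I$, so the same columns of $m$ vanish. After deleting them, $A=\tau I+m\omega$. Then $(B-\tau I+\omega m)\wedge\omega=0$, and (11) gives (R2).

This proves the proposition for $d=d_0$. For $d>d_0$, choose a $d_0$-tuple that has (R) and is a brick. This is possible by openness and (K1), since $\chi_{d_0}(p,q)<0$. Append zero matrices. For each new index $i$, the equation in (R2) says that $(A_i,B_i)$ is an endomorphism, hence scalar. So (R) persists, and openness finishes the proof. ∎

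## 6. The general solutions

### Proof of Theorem 3(a), (b)

We prove a little more. Let $\omega=\mathrm dG$ for any $q\times p$ matrix function $G$ with $G(0)=0$. Assume that $\omega$ has (R) at $0$, and hence near $0$. By Proposition 5, the theorem is the case $G=X(x)$.

Consider a system (3). The lower left block of $\mathrm d\lambda+\lambda\wedge\lambda=0$ is $B\wedge\omega+\omega\wedge A=0$. By (R), there are unique smooth $\tau$ and $K$ with
$$A=\tau I-K\omega,\qquad B=\tau I+\omega K.$$
Put $\nu=\Gamma-\mathrm dK+K\omega K$. The two diagonal blocks of the curvature equation become
$$\mathrm d\tau\,I_p+\nu\wedge\omega=0,\qquad \mathrm d\tau\,I_q+\omega\wedge\nu=0.$$
Adding their traces gives $(p+q)\,\mathrm d\tau=0$. Then $\nu=0$ by (11). The Riccati equation is therefore
$$\mathrm d(U-K)=-(U-K)\,\omega\,(U-K).$$
The function $U-K=(I+mG)^{-1}m$ solves it with initial value $m$. It is the only such solution, by uniqueness for ordinary differential equations along rays. This proves (b).

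Given a solution of (2), put
$$\psi=\begin{pmatrix}a&0\\Fa&b\end{pmatrix},\qquad
\lambda=\psi^{-1}\mathrm d\psi=\begin{pmatrix}a^{-1}\mathrm da&0\\ \omega&b^{-1}\mathrm db\end{pmatrix}.$$
Here $\Gamma=0$, so $U=0$ solves (3). Hence $K=-(I+mG)^{-1}m$ for some $m$. Writing $\tau=\mathrm d\phi$, we obtain
$$a^{-1}\mathrm da=\mathrm d\phi\,I+(I+mG)^{-1}m\,\mathrm dG,\qquad
b^{-1}\mathrm db=\mathrm d\phi\,I-\mathrm dG\,m(I+Gm)^{-1}.$$
These integrate to the formulas for $a$ and $b$ in (5). The identity
$$\mathrm d\bigl(G(I+mG)^{-1}\bigr)=(I+Gm)^{-1}\,\mathrm dG\,(I+mG)^{-1}$$
gives the formula for $F$, and also shows that (5) always solves (2). ∎

**Variable coefficients.** In [1], the $X_i$ may depend on $x$. Suppose their values at $0$ have (R), and let $G$ be one solution of (2). Then $\mathrm dG$ has (R) at $0$, and replacing $\omega$ by $\mathrm dG$ does not change the set of solutions $F$. The proof above shows that the solutions are exactly $F=b_0G(I+mG)^{-1}a_0^{-1}$.

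### The Toda system

The multidimensional Toda system for a block-diagonal map $\gamma(z^-,z^+)$ is
$$
\begin{gathered}
\partial_{-i}(\gamma c_{-j}\gamma^{-1})=\partial_{-j}(\gamma c_{-i}\gamma^{-1}),\qquad
\partial_{+i}(\gamma^{-1}c_{+j}\gamma)=\partial_{+j}(\gamma^{-1}c_{+i}\gamma),\\
\partial_{+j}(\gamma^{-1}\partial_{-i}\gamma)=[c_{-i},\gamma^{-1}c_{+j}\gamma].
\end{gathered}
$$
Write $c_\pm(z^\pm)=\sum z^{\pm i}c_{\pm i}$. Let
$$[g]_0=\operatorname{diag}(g_{11},\,g_{22}-g_{21}g_{11}^{-1}g_{12})$$
be the middle factor of the block Gauss decomposition.

**Corollary 8.** In the range of Theorem 3, for generic constant $c_{\pm i}\in\mathfrak g_{\pm1}$, the solutions near the origin are exactly
$$\gamma=e^{\phi_-(z^-)+\phi_+(z^+)}\bigl[e^{-c_+(z^+)}\,g\,e^{c_-(z^-)}\bigr]_0.$$
Here $\phi_\pm$ are scalar functions, and $g\in GL_{p+q}$ is constant with $g_{11}$ invertible. In particular, every solution is rational up to a scalar factor.

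*Proof.* By [2, §3], every local solution has the form $\gamma=[(\mu_+\gamma_+)^{-1}\mu_-\gamma_-]_0$. Here $\mu_\pm$ and the block-diagonal maps $\gamma_\pm$ depend only on $z^\pm$, and $\mu_\pm^{-1}\partial_{\pm i}\mu_\pm=\gamma_\pm c_{\pm i}\gamma_\pm^{-1}$.

Up to a constant left factor, $\mu_-\gamma_-$ is the matrix $\psi$ above. By (5),
$$\psi=e^\phi\begin{pmatrix}a_0&a_0m\\0&b_0\end{pmatrix}
\begin{pmatrix}I&0\\X(x)&I\end{pmatrix}
\begin{pmatrix}I&-(I+mX(x))^{-1}m\\0&I\end{pmatrix}.$$
So $\mu_-\gamma_-=e^{\phi_-}g_-e^{c_-(z^-)}n_+$, with $g_-$ constant and $n_+$ block upper unipotent. Applying the same argument after inverse transposition gives $\mu_+\gamma_+=e^{-\phi_+}g_+e^{c_+(z^+)}n_-$, with $n_-$ block lower unipotent. The factors $n_\pm$ do not affect $[\,\cdot\,]_0$, and the formula follows.

Conversely, $e^{\phi_-+\phi_+}e^{-c_+(z^+)}ge^{c_-(z^-)}$ satisfies the constrained WZNW equations of [1, §6]. As shown there, its middle Gauss factor solves the Toda system. ∎

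## 7. Sharpness in Theorem 3

**The range $d<2q/p+1$.** The maps $F$ in (5) are rational of bounded degree, so statement (a) implies finite type. We may therefore assume finite type. By Section 4, every $X|_H$ is then a brick, so the images of its matrices span $\mathbb C^q$. Restricting $\tau I+m\omega=0$ to a hyperplane contained in $\ker\tau$ shows that (R1) holds.

Since $dq>\binom d2p$, there is a nonzero constant row-valued 1-form $\beta=\sum\beta_i\,\mathrm dx^i$ with $\beta\wedge\omega=0$. For $0\ne v\in\mathbb C^q$, put
$$a=I,\qquad b=I+v\sum x^i\beta_i.$$
Then $\mathrm d(b\omega)=0$, so this pair solves (2). If it had the form (5), then $\mathrm da(0)=0$ and (R1) would give $m=0$ and $\mathrm d\phi(0)=0$. This would force $\mathrm db(0)=0$, a contradiction.

**The case $(p,q,d)=(3,3,5)$.** The rank-one $3\times3$ matrices form a variety of dimension 4 and degree 6 in $\mathbb P^8$. By the general position theorem, a generic $\mathbb P^4$ meets it in six points, any five of which span that $\mathbb P^4$. We may scale the corresponding matrices $v_ku_k^{\mathsf T}$ so that their sum is zero. Hence a generic $X$ can be written as
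$$X(x)=\mathsf V\,\Xi(x)\,\mathsf U,\qquad \mathsf V\mathsf U=0.$$
Here $\mathsf V$ and $\mathsf U$ have rank 3 and sizes $3\times6$ and $6\times3$. The linear map $\Xi$ takes values in diagonal $6\times6$ matrices and induces an isomorphism from $\mathbb C^5$ onto the diagonal matrices modulo scalars.

Choose $\mathsf U'$ with $\mathsf V\mathsf U'=I$, and put $g=(\mathsf U\ \ \mathsf U')$. Then $g$ is invertible, and the lower block row of $g^{-1}$ is $\mathsf V$. For $\psi=g^{-1}e^{\Xi(x)}g$, the lower left block of $\psi^{-1}\mathrm d\psi$ is thus $\omega$. The Gauss decomposition of $\psi$ shows that $F=\psi_{21}\psi_{11}^{-1}$ solves (2), with $\operatorname{diag}(a,b)=[\psi]_0$.

This $F$ is meromorphic on $\mathbb C^5$. It has a nonzero period $x_0$, defined by $\Xi(x_0)\equiv\operatorname{diag}(2\pi i,0,\dots,0)$ modulo scalars. But every map $F$ in (5) is injective where $I+mX(x)$ is invertible, because $x\mapsto X(x)$ is injective. So this solution is not of the form (5). This completes the proof of Theorem 3. ∎
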